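\documentclass[twocolumn,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Non-uniform Area Quantization and Gravitational Waves\\ to All Orders in the Tidal Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black hole with a discrete area spectrum is expected to absorb gravitational waves in narrow lines, which would allow the spectrum to be read off the phase of a binary inspiral. This prediction rests on first-order perturbation theory, although the hole exchanges more than $10^{70}$ gravitons. We treat the problem to all orders and for an arbitrary spectrum, in the case where quantization moves the area of each semiclassical microstate to a nearby level and leaves the tidal matrix elements unchanged. Weak fields then see the known lines. We prove that the field of a binary companion removes them: the quantum state stays within an explicit distance of the semiclassical one, below $10^{-9}$ for a $20+30\,M_\odot$ inspiral from $10$\,Hz. Tidal heating is then classical. A second model with the same levels and one-graviton rates keeps its lines, so these data alone do not determine the waveform.
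\end{abstract}

\maketitle

\section*{Introduction}

Gravitational waves (GWs) from merging black holes (BHs) are sensitive to the way a horizon absorbs energy. This makes them a possible probe of Bekenstein's proposal that the horizon area is quantized as $A=\alpha\,l_p^2N$, with $N$ an integer \cite{Bek,BM}. Such a BH has discrete transition frequencies, which for stellar masses lie within reach of ground-based detectors. It has been argued that radiation of other frequencies is reflected. This would produce echoes after the merger \cite{FK,CFK} and suppress tidal heating (TH) during the inspiral \cite{Agullo,DP}.

If the equally spaced quantity is the entropy \cite{KPS}, any correction to the area law makes the area spectrum non-uniform. Chakravarti, Ghosh and Sarkar \cite{CGS} studied the family
\begin{equation}\label{spec}
A_N=\alpha\,l_p^2\,N\left(1+C\,N^{\nu}\right),\qquad \nu<0 .
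\end{equation}
They derived the shifted absorption lines and a condition for their Hawking widths not to overlap. They also found a dephasing of the inspiral that depends on $C$ and $\nu$. The analysis has since been extended to echoes \cite{CGS2} and to Love numbers \cite{NCS}.

These predictions use the transition frequencies of single gravitons, while a BH in a binary exchanges an enormous number of them. Agullo et al.\ \cite{Agullo} noted that multi-graviton effects might matter and left the question open. Coates, V\"olkel and Kokkotas \cite{CVK} estimated the lifetimes of the levels during ringdown and argued that the spectrum is washed out there. Lifetimes alone cannot decide the issue, however. A strongly driven oscillator leaves each of its levels very quickly and still has a sharp line. To our knowledge, the TH of an area-quantized BH has not been computed beyond first order.

In this work we compute it to all orders, with an explicit error bound. Some assumption about matrix elements is needed, and we make a conservative one. The BH keeps the microstates and tidal couplings of semiclassical gravity, and the area of each microstate is moved to a nearby allowed level. The spectrum is arbitrary. At first order this model reproduces the lines of Refs.~\cite{Agullo,CGS}.

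Our main result, Eq.~(\ref{main}), bounds the distance between the exact quantum state and the state of a BH with no area quantization. It shows that the lines are controlled by the ratio of a tidal Rabi frequency to the line spacing, a ratio that does not appear in the usual overlap condition. For the binary considered in Ref.~\cite{CGS} it exceeds $10^{32}$, and TH is classical. We also show by example that the assumption on matrix elements cannot simply be dropped.

\section*{Non-uniform Area Quantization and Absorption Lines}

Consider a Kerr BH of mass $M_1$, spin parameter $\chi$, area $A_0$ and angular momentum $J_0$ along the $z$ axis. We set $G=c=1$, so that $l_p^2=m_p^2=\hbar$, and quote all Hamiltonians as frequencies. As in earlier work, the surface gravity $\kappa$ and the horizon angular velocity $\Omega_H\ge0$ are held fixed. The first law gives $\delta M=\hbar\,(X+\Omega_H j)$, where
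\begin{equation}
X=\frac{\kappa\,(A-A_0)}{8\pi\hbar},\qquad j=\frac{J-J_0}{\hbar}.
\end{equation}

We begin with the semiclassical BH, whose area is continuous. In the worldline description its multipole moments are Gaussian operators, with correlators fixed by classical absorption and Hawking emission \cite{CS,GR,GLR}. Such operators can be represented on a Fock space whose quanta are the transitions of the hole. The operator $a^\dagger_m(k)$ changes $j$ by $m$ and $X$ by $k$, where $k$ has either sign. This is the standard thermal doubling \cite{AW}, with the energy adjoined as in Ref.~\cite{CPW}. Explicitly,
\begin{align}
X&=x+K,\qquad K=\sum_m\int dk\;k\,a_m^\dagger(k)a_m(k),\nonumber\\
j&=\sum_m\int dk\;m\,a_m^\dagger(k)a_m(k),\\
Q_m&=\int dk\Big[\sqrt{S_m(k)}\,a_m^\dagger(k)+\sqrt{S_{-m}(k)}\,a_{-m}(k)\Big].\nonumber
\end{align}
The vacuum $|0\rangle$ is the unperturbed hole, and the number $x$ is its value of $X$. The spectral densities $S_m\ge0$ of the quadrupole $Q_m$ are taken to be integrable. Other multipoles can be added as further labels without affecting what follows.

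The companion supplies a prescribed tidal field $F_m(t)=F_{-m}^*(t)$, so the Hamiltonian is
\begin{equation}\label{Hc}
H_c(t)=X+\Omega_Hj+V(t),\quad V=\sum_mF_m(t)\,Q_m .
\end{equation}
For an equatorial orbit with phase $\Phi(t)$, separation $b(t)$ and companion mass $M_2$, we have $F_2=|F_2|e^{-2i\Phi}$ with $|F_2|\propto M_2/b^3$. Spontaneous emission is not included. The levels introduced below are therefore perfectly sharp, and the overlap condition of Refs.~\cite{Agullo,CGS} holds trivially.

Since $V$ is linear in $a$ and $a^\dagger$, the propagator of $H_c$ is, up to a phase,
\begin{align}\label{U}
U(t)&=e^{-i(K+\Omega_Hj)t}\,D(f_t),\\
f_t(m,k)&=-i\sqrt{S_m(k)}\int_0^t du\,F_m(u)\,e^{i(k+m\Omega_H)u},\nonumber
\end{align}
where $D(f)$ is the displacement operator. A steady field of frequency $\omega=k+2\Omega_H$ thus creates quanta $(2,k)$ at the rate $2\pi|F_2|^2S_2(k)$, and quanta $(-2,-k)$ at the rate $2\pi|F_2|^2S_{-2}(-k)$. The resulting torque must equal the classical one, $\dot J=k\,\mathcal I/2$. Hence
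\begin{equation}\label{match}
|F_2|^2\left[S_2(k)-S_{-2}(-k)\right]=\frac{k\,\mathcal I}{8\pi\hbar}.
\end{equation}
Up to relative corrections of order $M_1\omega$, the coefficient $\mathcal I$ equals \cite{Alvi}
\begin{equation}\label{I0}
\mathcal I_0=\frac{16}{5}\,(1+3\chi^2)\big(1+\sqrt{1-\chi^2}\big)\frac{M_1^6M_2^2}{b^6}.
\end{equation}
We will need only the difference in Eq.~(\ref{match}). The temperature, and with it the form of the entropy function, does not enter our lower bounds on $S_m$.

Now let $A_N$ be any discrete spectrum, and let $\Delta$ be an upper bound on its gaps in the variable $X$.\footnote{The linearized first law is meaningful only near $A_0$. We take $\Delta$ to bound the gaps for, say, $A_0/2<A<2A_0$, and continue the spectrum outside this range with gaps that are no larger.} We keep the microstates and the operators $Q_m$, and move each value of $X$ to an allowed value $X+g(X)$. The Hamiltonian of the area-quantized BH is
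\begin{equation}\label{Hq}
H_q(t)=H_c(t)+g(X).
\end{equation}
We require that $g$ have a primitive $\mathcal G$ with
\begin{equation}\label{rule}
|g|\le\Delta/2,\qquad \mathcal G'=g,\qquad |\mathcal G|\le\Delta^2/8 .
\end{equation}

Moving each area to the nearest level satisfies Eq.~(\ref{rule}) for every spectrum. Indeed, between two levels a distance $d$ apart, $g$ is odd about the midpoint and bounded by $d/2$. So $\mathcal G$ can be chosen to vanish at every level, and then $|\mathcal G|\le d^2/8$. The same holds for any rule that collects intervals of length at most $\Delta$ at their midpoints. Each level inherits the microstates of one interval. For uniform spacing and entropy $A/4\hbar$, the degeneracy therefore grows by the factor $e^{\alpha/4}$ per level, as in Ref.~\cite{BM}.

This model has the expected lines. Start from $|0\rangle$, with $x$ assigned to level $N$. To first order in $V$, the probability of the transition $(N,j)\to(N+n,j+m)$ is
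\begin{align}\label{first}
P_{m,n}&=s_{m,n}\left|\int_0^tdu\,F_m(u)\,e^{i\omega_{m,n}u}\right|^2,\\
\omega_{m,n}&=m\Omega_H+\frac{\kappa\,(A_{N+n}-A_N)}{8\pi\hbar}.\nonumber
\end{align}
Here $s_{m,n}$ is the integral of $S_m(k)$ over those $k$ for which $x+k$ is assigned to level $N+n$. For the spectrum (\ref{spec}),
\begin{align}
\omega_{2,n}&=2\Omega_H+\frac{\alpha_{\rm eff}\,\kappa}{8\pi}\,n+\mathcal O(N^{-1}),\\
\alpha_{\rm eff}&=\alpha\left[1+C(1+\nu)N^\nu\right].\nonumber
\end{align}
These are the absorption frequencies of Ref.~\cite{CGS}.

To see when Eq.~(\ref{first}) applies, define the total Rabi frequency by $\Omega_T^2=\sup_t\sum_m|F_m|^2\int S_m\,dk$. The operator $H_q-V$ conserves the number of quanta. On states with at most $p$ quanta, $V$ has norm at most $2\Omega_T\sqrt{p+1}$. The $p$th term of the Dyson series is therefore bounded by $(2\Omega_Tt)^p/\sqrt{p!}$, and Eq.~(\ref{first}) becomes exact as $\Omega_Tt\to0$. Resolving the lines takes a time $t\gg1/\Delta$. So this expansion establishes them only if $\Omega_T\ll\Delta$.

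\section*{Overlap Condition in a Strong Tidal Field}

In a binary $\Omega_T$ is far larger than $\Delta$, and we must keep $V$ to all orders. We will instead show that $g(X)$ has almost no effect. Its size gives no hint of this, since $\Delta t\gg1$. The reason is that the tide sweeps the area through the levels much faster than they can be resolved. This is analogous to motional narrowing in magnetic resonance \cite{Anderson,Kubo}.

Let the initial state be $\Psi_0=D(f_0)|0\rangle$, that is, the unperturbed hole or any classical perturbation of it. Let $\Psi_c(t)$ and $\Psi_q(t)$ be its evolutions under $H_c$ and $H_q$. The mass of a real BH is not known to within one level, so we give $x$ a Gaussian distribution $\psi(x)^2$ with standard deviation $\Lambda\ge\Delta$. The quantity to be bounded is
\begin{equation}
\epsilon(t)^2=\int dx\,\psi(x)^2\,\big\|\Psi_q(t)-\Psi_c(t)\big\|^2 .
\end{equation}
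For any measurement made at time $t$, the probability of any event differs between the two theories by at most $\epsilon(t)$.

Write $K(u)=U(u)^\dagger KU(u)$. Let $W(u)$ be its mean in $\Psi_0$, and let $\sigma<\infty$ bound its standard deviation for $0\le u\le t$. The Fourier components of $g$ act on $\Psi_0$ through the unit vectors
\begin{equation}
\eta_s(u)=e^{isK(u)}\,\Psi_0 .
\end{equation}
Suppose that there are positive constants $\tau$, $w$ and $\varpi\ge\Delta$ such that
\begin{equation}\label{hyp}
\int_{|u'-u|\le2/\varpi}\!\!\!\!du'\,\big|\langle\eta_s(u'),\eta_s(u)\rangle\big|\le\tau\Big(1+\frac{4}{w|s|}\Big)
\end{equation}
for all $s\neq0$, with $u$ and $u'$ in $[0,t]$ and $t\ge1/\varpi$. In three steps we bound $\epsilon$ in terms of $\tau$, using no other property of $H_c$. In a fourth step we compute $\tau$. Unless marked otherwise, norms in the first three steps include the integral over $x$, and $\Xi=\psi(x)\Psi_0$.

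\emph{Step 1: reduction to the semiclassical evolution.} Let $Y(u_1,u_0)$ be the propagator of the bounded interaction-picture Hamiltonian $g_u=g(x+K(u))$. Then $\epsilon(t)=\|(Y(t,0)-1)\Xi\|$. Divide $[0,t]$ into equal intervals of length $\ell$, with $1/\varpi\le\ell\le2/\varpi$. By unitarity and the triangle inequality, $\epsilon(t)$ is at most the sum of $\|(Y(u_1,u_0)-1)\Xi\|$ over these intervals $[u_0,u_1]$.

On one interval put $B(u)=\int_{u_0}^ug_{u'}\,du'$. We use $\partial_uY(u_1,u)=iY(u_1,u)g_u$ and integrate by parts, a device familiar from adiabatic theorems (see Ref.~\cite{BFGY}):
\begin{align}
(Y(u_1,u_0)-1)\,\Xi&=-i\int_{u_0}^{u_1}\!du\,Y(u_1,u)\,g_u\,\Xi\nonumber\\
&=-iB(u_1)\,\Xi\nonumber\\
&\quad-\int_{u_0}^{u_1}\!du\,Y(u_1,u)\,g_uB(u)\,\Xi .
\end{align}
Since $\|g_u\|\le\Delta/2$ and $\ell\Delta\le2$, it follows that
\begin{equation}\label{step1}
\|(Y(u_1,u_0)-1)\Xi\|\le2\sup_{u_0\le u\le u_1}\|B(u)\,\Xi\| .
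\end{equation}
The right side involves only the evolution under $H_c$.

\emph{Step 2: localization of $g$.} A non-uniform spectrum gives a function $g$ that is neither periodic nor square integrable. We cut it off around the current area by defining
\begin{equation}
\mathcal G_u(y)=\psi\big(y-W(u)\big)\,\mathcal G(y),\qquad h_u=\mathcal G_u' .
\end{equation}
With $\|\cdot\|_2$ the norm of $L^2(\mathbb R)$, we have $\|\psi\|_2=1$ and $\|\psi'\|_2=1/(2\Lambda)$. Equation (\ref{rule}) and $\Lambda\ge\Delta$ give
\begin{equation}\label{hnorm}
\|\mathcal G_u\|_2\le\frac{\Delta^2}{8},\qquad \|h_u\|_2\le\frac\Delta2+\frac{\Delta^2}{16\Lambda}\le\frac{9\Delta}{16}.
\end{equation}
For any real $\xi$, the difference $\psi(x)g(x+\xi)-h_u(x+\xi)$ equals
\[
[\psi(x)-\psi(x+\xi-W)]\,g(x+\xi)-\psi'(x+\xi-W)\,\mathcal G(x+\xi).
\]
Its norm in $x$ is at most $\Delta\,(|\xi-W|+\Delta/4)/(4\Lambda)$. Taking the root mean square over the spectral distribution of $K(u)$ in $\Psi_0$, we obtain
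\begin{equation}\label{step2}
\big\|g_u\Xi-h_u(x+K(u))\Psi_0\big\|\le\frac{\Delta\,(\sigma+\Delta)}{4\Lambda}.
\end{equation}

\emph{Step 3: averaging.} With $\hat h_u$ the Fourier transform of $h_u$,
\[
h_u(x+K(u))\Psi_0=\int\frac{ds}{2\pi}\,\hat h_u(s)\,e^{isx}\,\eta_s(u).
\]
Integrate $u$ over any part of one interval, and apply Plancherel's theorem in $x$. Then use $2|\hat h_u\hat h_{u'}|\le|\hat h_u|^2+|\hat h_{u'}|^2$ together with Eq.~(\ref{hyp}):
\begin{align}\label{step3}
&\Big\|\int du\,h_u(x+K(u))\Psi_0\Big\|^2\nonumber\\
&\quad\le\int\frac{ds}{2\pi}\iint du\,du'\,|\hat h_u\hat h_{u'}|\,\big|\langle\eta_s(u'),\eta_s(u)\rangle\big|\nonumber\\
&\quad\le\tau\int du\int\frac{ds}{2\pi}\,|\hat h_u|^2\Big(1+\frac4{w|s|}\Big)\nonumber\\
&\quad\le\tau\int du\,\Big(\|h_u\|_2^2+\frac4w\,\|h_u\|_2\,\|\mathcal G_u\|_2\Big)\nonumber\\
&\quad\le\ell\,\tau\Big(\frac{9\Delta}{16}\Big)^2\Big(1+\frac\Delta w\Big).
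\end{align}
The third inequality uses $\hat h_u=is\,\hat{\mathcal G}_u$ and the Cauchy--Schwarz inequality. The last uses Eq.~(\ref{hnorm}).

Equations (\ref{step2}) and (\ref{step3}) bound $\|B(u)\Xi\|$. Inserting the result in Eq.~(\ref{step1}) and summing over the $t/\ell$ intervals gives
\begin{equation}\label{general}
\epsilon\le\Delta t\left[\frac98\sqrt{\varpi\tau\Big(1+\frac\Delta w\Big)}+\frac{\sigma+\Delta}{2\Lambda}\right].
\end{equation}
Here and below $\Delta t$ is the product of $\Delta$ and $t$. An incomplete last interval obeys the same estimates, so the bound also holds at all earlier times.

\emph{Step 4: the value of $\tau$.} Choose any interval $\mathcal B$ of values of $k$, and let $w$ be its length. Choose $\varpi\ge\Delta$ such that $|k+2\Omega_H-2\dot\Phi|\le\varpi$ on $\mathcal B$ throughout the evolution. Define the Rabi frequency of this band by
\begin{equation}\label{OmR}
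\Omega_R^2=w\inf_{u\le t,\;k\in\mathcal B}|F_2(u)|^2\left[S_2(k)+S_{-2}(-k)\right].
\end{equation}
Clearly $\Omega_R\le\Omega_T$.

The operator $e^{isK}$ multiplies the amplitude of a coherent state by $e^{isk}$. By Eq.~(\ref{U}), $\eta_s(u)$ is therefore a coherent state with amplitude $(e^{isk}-1)f_u+e^{isk}f_0$. Thus $|\langle\eta_s(u'),\eta_s(u)\rangle|=e^{-E}$, where
\begin{equation}
E=\sum_m\int dk\,(1-\cos sk)\,|f_u-f_{u'}|^2 .
\end{equation}
The integrand is non-negative. We may discard everything except the modes $(2,k)$ and $(-2,-k)$ with $k\in\mathcal B$, so the unknown response at high frequencies plays no role here.

For these modes, consider the time integral in Eq.~(\ref{U}) between $u'$ and $u$, with $|u-u'|\le2/\varpi$. The phase of its integrand stays within one radian of its value at the midpoint. Since $\cos1>1/2$, the integral has modulus at least $\frac12|u-u'|\inf|F_2|$. With $y=sw/2$, this gives
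\begin{align}
E&\ge\frac{\Omega_R^2\,(u-u')^2}{4w}\int_{\mathcal B}dk\,(1-\cos sk)\nonumber\\
&\ge\frac{\Omega_R^2\,(u-u')^2}{4}\Big(1-\Big|\frac{\sin y}{y}\Big|\Big).
\end{align}
Next, $1/\sin^2y\ge1/y^2+1/3$. For $|y|<\pi$ this follows from the Laurent series, whose coefficients are positive, and for $y^2\ge3/2$ it is obvious. Hence
\[
1-\Big|\frac{\sin y}{y}\Big|\ge\frac12\Big(1-\frac{\sin^2y}{y^2}\Big)\ge\frac{1}{2\,(1+3/y^2)},
\]
and therefore
\begin{equation}
E\ge\frac{\Omega_R^2\,(u-u')^2}{8\,[1+12/(sw)^2]}.
\end{equation}
The Gaussian integral over $u'$ now shows that Eq.~(\ref{hyp}) holds with $\tau=\sqrt{8\pi}/\Omega_R$.

Since $\frac98(8\pi)^{1/4}<3$, we have proved our main result. \emph{For every area spectrum with gaps at most $\Delta$, every rule obeying Eq.~(\ref{rule}), and every strength of the tidal field,}
\begin{equation}\label{main}
\boxed{\;\epsilon\le\Delta t\left[3\sqrt{\frac{\varpi}{\Omega_R}\Big(1+\frac\Delta w\Big)}+\frac{\sigma+\Delta}{2\Lambda}\right].\;}
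\end{equation}
No rotating-wave, adiabatic or stationary-phase approximation has been made, and the orbit need not be circular. A prescribed drift of $\kappa$ and $\Omega_H$, or the redshift of the hole in the binary, can also be included. It multiplies $X$ and $g(X)$ by a positive factor $z(t)$, which we normalize to be at most one. The only change is that $\varpi$ must bound $|zk+2\Omega_H-2\dot\Phi|$.

Equation (\ref{main}) supplies the part of the overlap condition that first-order theory misses. When the last term is negligible, area quantization can change the probability of an event by $p$ only if
\begin{equation}\label{overlap}
\Omega_R\le9\,\varpi\Big(1+\frac\Delta w\Big)\Big(\frac{\Delta t}{p}\Big)^2 .
\end{equation}
This must hold even when the Hawking width is zero.

No such bound can follow from the spectrum and the one-graviton rates alone. To see this, take equally spaced levels and average the weights $s_{m,n}$ of Eq.~(\ref{first}) over $x$. Build a second model from Eq.~(\ref{Hc}) with one oscillator for each pair $(m,n)$, that is, with $S_m(k)=\sum_n\bar s_{m,n}\,\delta(k-n\Delta)$, and place $x$ on a level. This model has the same levels and the same first-order probabilities as ours. But it is linear, so by Eq.~(\ref{U}) the mean number of transitions $(m,n)$ equals $P_{m,n}$ at every field strength. Its lines survive. The difference is that it shifts the energy of each absorbed graviton separately. The resulting shift of the area grows with the number of gravitons, whereas Eq.~(\ref{rule}) keeps it at a few Planck areas.

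\section*{Consequences for the BBH Inspiral}

We now evaluate Eq.~(\ref{main}) for a binary black hole (BBH). Take $w=1/(50M_1)$, and let $\mathcal B$ correspond to $-2w\le\omega\le-w$, so that $|k|\ge w$ on it. The sum in Eq.~(\ref{OmR}) is at least the modulus of the difference in Eq.~(\ref{match}).

For the numerical estimates we use $\mathcal I\ge\mathcal I_0/2$, which allows a factor of two for corrections to Eq.~(\ref{I0}). The bound depends on $\mathcal I$ only through $\mathcal I^{-1/4}$. The spin factors in Eq.~(\ref{I0}) have a product of at least $2$, so for any spin
\begin{equation}\label{OmRnum}
M_1\Omega_R\ge\frac1{50}\sqrt{\frac{2}{5\pi}}\;\frac{M_2}{m_p}\Big(\frac{M_1}{b}\Big)^3,
\end{equation}
where $b$ is the largest separation during the evolution.

Ref.~\cite{CGS} considers $M_1=20M_\odot$, $M_2=30M_\odot$ and $\alpha=8\pi$, for which the line spacing is about $1/(4M_1)$. At a GW frequency of $10$\,Hz we have $b\approx64M_1$, and Eq.~(\ref{OmRnum}) gives $M_1\Omega_R\gtrsim7\times10^{31}$. The right side of Eq.~(\ref{OmRnum}) falls to the line spacing only at $b\approx4$\,pc. The first-order regime $\Omega_T\ll\Delta$ thus requires the companion to be parsecs away.

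Since $\kappa\le1/(4M_1)$, the choice $\Delta=\varpi=1/M_1$ covers every spectrum with $\alpha_{\rm eff}\le32\pi$, for GW frequencies up to $2|\dot\Phi|=0.9/M_1$. The last term of Eq.~(\ref{main}) is negligible. The quantum spread $\hbar\sigma$ is $m_p$ times a number independent of $\hbar$, whereas an uncertainty of one part in $10^{10}$ in the mass already gives $\hbar\Lambda>10^{29}m_p$. We are left with
\begin{equation}\label{num}
\epsilon\lesssim260\;\frac{t}{M_1}\Big(\frac{m_p}{M_2}\Big)^{1/2}\Big(\frac{b}{M_1}\Big)^{3/2}.
\end{equation}

From $10$\,Hz the inspiral above lasts about $9$\,s. Equation (\ref{num}) gives $2.3\times10^{-10}$ for the lighter hole and $1.0\times10^{-10}$ for the heavier one. The two distances add, so the state of the pair differs from the semiclassical state by less than $4\times10^{-10}$.

This conclusion is insensitive to the parameters. The bound scales as the power $-11/3$ of the starting frequency, so it is about $10^{-6}$ from $1$\,Hz. For $\Delta>1/M_1$ it grows at most as $(M_1\Delta)^2$, so from $10$\,Hz it stays below $10^{-3}$ up to $\alpha_{\rm eff}=10^5$. It also covers extreme mass ratios. For a $10^6M_\odot$ hole with a $10M_\odot$ companion, followed for four years at $b\le15M_1$, Eq.~(\ref{num}) gives $\epsilon\lesssim2\times10^{-8}$ for the large hole.

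The GW phase depends on the whole history of the absorbed mass and angular momentum, so we also need a statement about successive times. At each of $n$ times, test whether $K$ and $j$ both lie within $\lambda$ semiclassical standard deviations of their semiclassical means. By Chebyshev's inequality and the definition of $\epsilon$, each test performed alone fails with probability at most $(\epsilon+\sqrt2/\lambda)^2$. The quantum union bound \cite{Gao} states that a sequence of projective tests fails with at most four times the sum of the individual failure probabilities. Hence
\begin{equation}
{\rm Prob}(\text{some test fails})\le4n\big(\epsilon+\sqrt2/\lambda\big)^2 .
\end{equation}
For either hole of the stellar binary, with $n=10^6$ and $\lambda=10^{12}$, this is below $10^{-12}$.

The semiclassical means are the classical values, by Eq.~(\ref{match}). The absorbed mass differs from $\hbar(K+\Omega_Hj)$ by at most $\hbar\Delta$. As fractions of $M_1$ and $M_1^2$, the tolerances on mass and angular momentum scale as $\lambda m_p/M_1\sim10^{-27}$. So the classical inspiral satisfies the balance equations of the area-quantized binary to this accuracy.

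In the notation of Refs.~\cite{DP,CGS}, the absorption coefficient is $\mathcal H(f)=1$ in place of a sum of narrow peaks. The TH phase is that of a classical BH, with no observable dependence on $\alpha$, $C$ or $\nu$.

\section*{Discussion}

We have obtained the tidal response of an area-quantized BH to all orders in the number of gravitons, for an arbitrary spectrum. The same Hamiltonian gives the lines of Refs.~\cite{Agullo,CGS} in a weak field and classical absorption in a binary. For this class of models, this answers the question about multi-graviton effects raised in Ref.~\cite{Agullo}. It also proves, for the inspiral, a wash-out of the kind that Ref.~\cite{CVK} anticipated for the ringdown.

The result changes what an observation would mean. It has been suggested that a detection of TH could rule out area quantization \cite{DP}. Equation (\ref{main}) shows that it cannot, since every spectrum of the kind proposed so far has a realization with classical TH. Conversely, a detection of lines would reveal more than a discrete area. It would show that the BH is not obtained from the semiclassical one by a shift of areas obeying Eq.~(\ref{rule}). Bounds on $(\alpha,C,\nu)$ from the GW phase are therefore conditional on a model of the matrix elements, such as the oscillator model above.

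Our derivation has definite limits. The tidal field is prescribed, the semiclassical response is linear, and Hawking emission is omitted. The hole starts in a classically perturbed equilibrium state, and the bound is a root mean square over a narrow range of initial masses. We have not determined the response between the weak-field regime and the regime excluded by Eq.~(\ref{overlap}). Nor does the bound apply to echoes, because $\Omega_R$ vanishes once the driving field has died away.

Equation (\ref{general}) holds for any semiclassical Hamiltonian, including one that contains the orbit, the radiation field and nonlinear tides. Extending the result to such a theory requires verifying the single overlap estimate (\ref{hyp}) there, which we leave for future work.

\end{document}
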